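\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title{Exponential polyhedra and strong toric polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
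Gao, Lam and Xue proved that the exponential of a rational polytope is a positive geometry whose canonical form is given by its dual lattice function, and they predicted the same for unbounded polyhedra. We prove this for all polyhedra with rational facet normals, in every normal projective toric variety, with no condition relating the polyhedron to the fan. The resulting spaces are closed balls and strong toric polytopes. Two converses show that the range of the theorem is exact. Every strong toric polytope in the nonnegative part of a toric variety arises in this way, and the formula for the canonical form holds for no other closed convex set. In fact, a full-dimensional closed convex set without lines has a $D$-finite dual lattice function only if it is a polyhedron with rational facet normals.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Convex sets and lattice sums}
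Let $L$ be a lattice of rank $d$ and let $V=L\otimes_\Z\R$. As a lattice counterpart of the volume of the polar body, Gao, Lam and Xue \cite{GLX} attached to a polytope $P\subset V$ with support function $h_P$ its \emph{dual lattice function}
\[
K_P(y)=\sum_{v\in L^\vee}e^{-h_P(v)}\,y^{-v}.
\]
They showed that it is a rational function when $P$ is a rational polytope.

The series makes sense for any closed convex set with nonempty interior, once the terms with $h_P(v)=\infty$ are dropped. By a \emph{rational polyhedron} we mean an intersection of finitely many half-spaces $\{u(z)\ge b\}$ with $u\in L^\vee$ and $b\in\R$. It may be unbounded, and it may contain lines. For these sets $K_P$ is still rational. Theorem~\ref{thm:rigid} gives a strong converse: if $P$ contains no line and $K_P$ is rational, algebraic, or merely $D$-finite, then $P$ is a rational polyhedron.

\subsection{Positive geometries in toric varieties}
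A positive geometry \cite{ABL,Lam} is a semialgebraic set in a projective variety, together with a rational top form whose residues reproduce its boundary. Let $X$ be a normal projective toric variety with torus $T=L\otimes_\Z\C^\times$. The main theorem of \cite{GLX} (Theorem 5.11 there) says that for a \emph{bounded} rational $P$, the set $\exp(P)\subset X(\R)$ is a positive geometry with canonical form
\begin{equation}\label{eq:intro}
\Theta_P=K_P(y)\,\frac{dy_1\wedge\cdots\wedge dy_d}{y_1\cdots y_d}.
\end{equation}
It also says that $\exp(P)$ is a \emph{toric polytope}: every face is a ball in a toric variety, and its canonical form has constant sign on its interior. In the introduction to \cite{GLX}, the authors predict that for unbounded $P$ the closure $E_P$ of $\exp(P)$ is a positive geometry with canonical form \eqref{eq:intro}.

Our main result, Theorem~\ref{thm:main}, proves this for every rational polyhedron and every $X$. It also shows that $E_P$ is a toric polytope, and even a \emph{strong} one, which means that its faces lie on toric subvarieties. We do not assume that the recession cone of $P$ is a union of cones of the fan, so $E_P$ may be pinched at infinity.

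The class of rational polyhedra cannot be enlarged. By Theorem~\ref{thm:converse}, the map $P\mapsto E_P$ is a bijection from full-dimensional rational polyhedra to strong toric polytopes contained in $X_{\ge0}$. By Corollary~\ref{cor:range}, no other closed convex set gives a positive geometry with canonical form \eqref{eq:intro}.

A strong toric polytope may also occupy several orthants of $X(\R)$. Its canonical form is then a signed sum of dual lattice functions (Theorem~\ref{thm:orthants}). We do not classify these toric polytopes. Example~\ref{ex:sign} shows that the obvious guess is false: a pentagon that crosses a toric divisor can meet every requirement except that of constant sign.

\subsection{Earlier work}
The case $P=V$, where $E_P=X_{\ge0}$, goes back to \cite{ABL}. Brown and Dupont \cite{BD} use Hodge theory to attach logarithmic forms to relative cycles of genus zero pairs. Koefler, Pavlov and Sinn \cite{KPS} derive from this a criterion for being a positive geometry. Their criterion asks for a smooth ambient variety and normal face strata, and both conditions can fail here. Our arguments do not use Hodge theory.

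We take the cone decomposition of $K_P$ and the computation of residues on facets from \cite{GLX}. The degree estimate of \cite{GLX}, which excludes poles at infinity, is replaced by an Euler characteristic computation that also finds the residues there. Closures of polyhedra in toric varieties were studied by Osserman and Rabinoff \cite{OR}. To show that $E_P$ is a ball, we apply to its affine cone the method by which Basu, Gabrielov and Vorobjov \cite{BGV12,BGV13} treated the toric cubes of \cite{EHS}. Theorem~\ref{thm:rigid} is in the spirit of the theorem of Bell and Chen \cite{BC} on $D$-finite series with finitely many distinct coefficients, and one step of its proof is the dimension count of Lipshitz \cite{Lip}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:def} defines $K_P$ for convex sets. In Section~\ref{sec:properties} we compute the residues of $\Theta_P$ and prove the valuative and rigidity properties. Section~\ref{sec:toric} contains the main theorem and its converses.

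\section{Preliminaries}\label{sec:prelim}

\subsection{Tori and toric varieties}
We use \cite{CLS} for toric geometry. Write $y=\exp(z)$, so that $y^v=e^{v(z)}$ for $v\in L^\vee$. The components of $T(\R)$ are the \emph{orthants} $\eps T_{>0}$, where $T_{>0}=\exp(V)$ and $\eps\in L\otimes\{\pm1\}$. We fix one of the two invariant forms $\omega_T=\pm\, d\log y_1\wedge\cdots\wedge d\log y_d$ and orient $T(\R)$ by it.

Throughout, $X$ is a normal projective toric variety with torus $T$ and its standard real structure. This includes all the varieties $X(L)$ of \cite{GLX}. The closure of $T_{>0}$ in $X(\R)$ is denoted $X_{\ge0}$. The moment map identifies $X_{\ge0}$ with a polytope and $T_{>0}$ with its interior.

A \emph{binomial divisor} is a prime divisor $Z\subset X$ of one of the following two kinds. For each we fix a local equation $x$ and an invariant form $\omega_Z$ on its torus.
\begin{enumerate}
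\item The closure of a shifted subtorus $\{y^u=c\}$, with $u\in L^\vee$ primitive and $c\in\R^\times$. After a choice of real base point, its normalization is a projective toric variety with lattice $L\cap u^\perp$. We put
\[
x=1-cy^{-u},\qquad \omega_T=\frac{dx}{1-x}\wedge\omega_Z .
\]
\item An invariant divisor $D_w$. We label it by the primitive vector $w\in L$ such that $y^{-v}$ has order $v(w)$ along it. It is a normal projective toric variety with lattice $L/\Z w$. Choose a basis $v_1,\dots,v_d$ of $L^\vee$ with $v_1(w)=1$ and $v_j(w)=0$ for $j>1$. We put
\[
x=y^{-v_1},\qquad x'=(y^{v_2},\dots,y^{v_d}),\qquad \omega_T=\frac{dx}{x}\wedge\omega_Z .
\]
Then $(x,x')$ identifies the union of $T$ and the dense orbit of $D_w$ with $\C\times(\C^\times)^{d-1}$.
\end{enumerate}

\begin{lemma}\label{lem:toric}
\begin{enumerate}
\item[(a)] The set $T(\R)$ is dense in $X(\R)$.
\item[(b)] The interior of $X_{\ge0}$ in $X(\R)$ is $T_{>0}$.
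\item[(c)] If $d\ge1$, a rational $d$-form on $X$ with no polar divisor is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $T(\R)$ is transitive on the real points of each orbit, and each orbit meets $X_{\ge0}$. This gives (a).

The element $\eps=w\otimes(-1)$ fixes $D_w$ pointwise, and $\eps\ne1$ because $w$ is primitive. Hence every point of $X_{\ge0}\cap D_w$ is a limit of points of $\eps T_{>0}$, which gives (b).

The divisor of $\omega_T$ is $-\sum D_w$. If $f\omega_T$ has no poles, then $f$ has no poles and vanishes on each $D_w$. So $f$ is the constant $0$, which gives (c).
\end{proof}

\subsection{Convex sets and normal fans}
From now on $P\subset V$ is a closed convex set with nonempty interior. In particular, rational polyhedra are full-dimensional in the space under discussion. The \emph{support function} and the \emph{recession cone} of $P$ are
\[
h_P(v)=-\inf_{z\in P}v(z)\in\R\cup\{\infty\},\qquad \rec(P)=\{w\in V\mid P+w\subset P\}.
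\]
The \emph{lineality space} is $\rec(P)\cap-\rec(P)$. We write $\rec(P)^*$ for the cone of linear forms that are nonnegative on $\rec(P)$.

Let $P$ be a rational polyhedron with facet inequalities $u_i(z)\ge b_i$, where the $u_i\in L^\vee$ are primitive. Its normal fan consists of pointed cones and has rays $\R_{\ge0}u_i$. Its support is the convex cone $\rec(P)^*=\{h_P<\infty\}$, and $h_P$ is linear on each of its cones. We fix a triangulation $\T$ of this fan with no new rays. For a primitive $w\in\rec(P)\cap L$, the image $P/w$ of $P$ in $V/\R w$ is the rational polyhedron given by those inequalities with $u_i(w)=0$.

\subsection{Positive geometries}
We follow \cite{ABL,Lam}. As in \cite{GLX}, closures of subtori are normalized.

Let $E\subset X(\R)$ be a nonempty semialgebraic set which is the closure of its interior $E^\circ$, and suppose that $E^\circ$ is an oriented $d$-manifold. The \emph{boundary divisors} of $E$ are the codimension one components $Z$ of the Zariski closure of $\partial E=E\setminus E^\circ$. Let $\widetilde Z$ be the normalization of $Z$, and let $E_Z\subset\widetilde Z(\R)$ be the closure of the interior of the preimage of $\partial E$. The pairs $(\widetilde Z,E_Z)$ are the \emph{boundary components}. We use the convention $\Res_Z(\frac{dx}{x}\wedge\eta)=\eta|_Z$. If $E$ is locally $\{x\ge0\}$ and is oriented by $dx\wedge\eta$, then $E_Z$ is oriented by $\eta|_Z$.

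An oriented point is a positive geometry with canonical form $\pm1$. For $d\ge1$, the pair $(X,E)$ is a \emph{positive geometry} if its boundary components are positive geometries and there is a unique nonzero rational $d$-form $\Omega_E$ whose only poles are simple poles on the boundary divisors, with $\Res_Z\Omega_E=\Omega_{E_Z}$. By Lemma~\ref{lem:toric}(c), uniqueness is automatic for us.

\section{The dual lattice function of a convex set}\label{sec:def}

\subsection{Definition}
For $v\in L^\vee$ put $t_v=e^{-h_P(v)}y^{-v}$, with $e^{-\infty}=0$.

\begin{definition}
The \emph{dual lattice function} of $P$ is $K_P=\sum_{v\in L^\vee}t_v$. We set $\Theta_P=K_P\,\omega_T$.
\end{definition}

If $P$ contains the ball of radius $\delta$ about $z$, then $h_P(v)+v(z)\ge\delta|v|$. So the Laurent series $K_P$ converges absolutely and locally uniformly on the connected domain $\{y\in T\mid\log|y|\in\Int(P)\}$, and
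\begin{equation}\label{eq:positive}
1\le K_P<\infty\quad\text{on }\exp(\Int(P)).
\end{equation}
The terms are unchanged when $P$ and $z$ are translated together. Thus for a facet $F$ of a rational polyhedron, $K_F$ does not depend on a choice of origin in the affine span of $F$.

\subsection{A formula for polyhedra}
Let $P$ be a rational polyhedron and write $t_i=t_{u_i}=e^{b_i}y^{-u_i}$. For a cone $C\in\T$ with generators $u_i$, $i\in I$, let $\Pi(C)$ be the set of lattice points $q=\sum_{i\in I}\alpha_i(q)u_i$ with $0<\alpha_i(q)\le1$. Define the rational function
\begin{equation}\label{eq:cone}
K_C^\circ=\frac{\sum_{q\in\Pi(C)}t_q}{\prod_{i\in I}(1-t_i)}
=\sum_{q\in\Pi(C)}\prod_{i\in I}\frac{t_i^{\alpha_i(q)}}{1-t_i},
\end{equation}
where the second expression is used only on $T_{>0}$.

\begin{proposition}\label{prop:formula}
We have $K_P=\sum_{C\in\T}K_C^\circ$. In particular $K_P$ is rational, and its poles in $T$ are at most simple and lie on the shifted subtori $\{t_i=1\}$.
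\end{proposition}
\begin{proof}
The relative interiors of the cones of $\T$ partition $\{h_P<\infty\}$. Each lattice point in the relative interior of $C$ is uniquely of the form $q+\sum n_iu_i$ with $q\in\Pi(C)$ and $n_i\in\Z_{\ge0}$. Since $t_{v+v'}=t_vt_{v'}$ on $C$, the sum over these points is $K_C^\circ$. The equations $t_i=1$ define distinct reduced irreducible hypersurfaces, because the $u_i$ are primitive and the facet hyperplanes are distinct.
\end{proof}

\section{Properties of $K_P$}\label{sec:properties}

\subsection{Residues on facets}
Let $P$ be a rational polyhedron. For a facet $F$ with inner normal $u$, let $Z_F$ be the closure of $\{t_u=1\}$. The next statement is proved as in \cite[Theorem 4.13]{GLX}.

\begin{proposition}\label{prop:facet}
We have $\Res_{Z_F}\Theta_P=K_F\,\omega_{Z_F}$.
\end{proposition}
\begin{proof}
We must show that $(1-t_u)K_P$ restricts to $K_F$ on $\{t_u=1\}$. Only the cones $C$ containing $u$ contribute. Their images $\bar C$ modulo $\R u$ triangulate the normal fan of $F$. For $v\in C$ we have $\inf_Pv=\inf_Fv$, so $t_v$ restricts to the term of $K_F$ indexed by the class of $v$ in $L^\vee/\Z u$.

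Projection maps $\Pi(C)$ bijectively onto the lattice points of the half-open parallelepiped spanned by the images of the other generators of $C$. The summation leading to \eqref{eq:cone} does not require primitive generators. Hence $(1-t_u)K_C^\circ$ restricts to $K_{\bar C}^\circ$, and we sum over $C$.
\end{proof}

\subsection{Residues at infinity}

\begin{proposition}\label{prop:infinity}
Let $P$ be a rational polyhedron and $D_w$ an invariant divisor. If $w\in\rec(P)$, then $\Theta_P$ has a simple pole along $D_w$ with residue $K_{P/w}\,\omega_{D_w}$. Otherwise it has no pole along $D_w$.
\end{proposition}
\begin{proof}
Along the path $\exp(z+sw)$, $s\to\infty$, the coordinate $x'$ is fixed and $x\to0$. It therefore suffices to show that, for generic $z\in V$, the rational function $K_P$ tends along this path to $K_{P/w}$ in the first case and to $0$ in the second.

Call $u_i$ positive, negative or null according to the sign of $u_i(w)$. Consider a factor $t_i^{\alpha}/(1-t_i)$ of \eqref{eq:cone}, where $0<\alpha\le1$. It is constant along the path if $u_i$ is null. It tends to $-1$ if $u_i$ is negative and $\alpha=1$. In all other cases it tends to $0$.

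So $K_C^\circ\to0$ if $C$ has a positive generator. Otherwise, let $\tau$ be the set of negative generators of $C$ and let $C_0=C\cap w^\perp$. The points $q$ that survive are those of $\Pi(C_0)+\sum_{u\in\tau}u$, so $K_C^\circ\to(-1)^{|\tau|}K^\circ_{C_0}$. This gives
\begin{equation}\label{eq:limit}
\lim_{s\to\infty}K_P=\sum_{\substack{C_0\in\T\\ C_0\subset w^\perp}}K_{C_0}^\circ\sum_{\tau\in\Lambda(C_0)}(-1)^{|\tau|}.
\end{equation}
Here $\Lambda(C_0)$ is the simplicial complex of sets of negative generators that span a cone of $\T$ together with $C_0$. It includes the empty set.

If $w\in\rec(P)$, there are no negative generators, and every inner sum is $1$. The cones $C_0$ triangulate the normal fan of $P/w$, whose support is the face $\rec(P)^*\cap w^\perp$. So the limit is $K_{P/w}$.

Suppose that $w\notin\rec(P)$, and fix $C_0$. The cones of $\T$ containing $C_0$ project to a simplicial fan modulo $\Span(C_0)$. Since $\rec(P)^*$ is convex, the support $S$ of this fan is the whole image of $\rec(P)^*$. Hence
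\[
S_-=\{v\in S\mid v(w)<0\}
\]
is convex and nonempty. Express each point of $S_-$ in the generators of the smallest cone containing it, and shrink the coefficients of the positive and null generators linearly to zero. This does not increase $v(w)$. It is therefore a deformation retraction of $S_-$ onto a copy of $|\Lambda(C_0)|\times\R_{>0}$. Thus $\Lambda(C_0)$ is contractible, and its reduced Euler characteristic vanishes. Every inner sum in \eqref{eq:limit} is then $0$.
\end{proof}

\subsection{The valuative property}
A \emph{polyhedral function} on $T(\R)$ is an integer combination of indicator functions $\one_{\eps\exp(P)}$, where $P$ is a rational polyhedron. We identify functions that agree almost everywhere. For a binomial divisor $Z$ with local equation $x$, the one-sided limits of a polyhedral function $\varphi$ exist at almost all real points of $Z$. Define
\[
\partial_Z\varphi=\begin{cases}
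\varphi|_{x=0^+}-\varphi|_{x=0^-}&\text{if $Z$ meets $T$,}\\
\varphi|_{x=0^+}+\varphi|_{x=0^-}&\text{if $Z$ is invariant.}
\end{cases}
\]
This is the oriented boundary of $\varphi$ along $Z$. The sign differs in the second case because $\omega_T$ changes sign across $Z$. The following extends \cite[Theorem 4.1]{GLX} and adds a converse to it.

\begin{theorem}\label{thm:valuation}
There is an additive map $\Theta$ from polyhedral functions to rational $d$-forms with $\Theta(\one_{\eps\exp(P)})=K_P(\eps y)\,\omega_T$. The poles of $\Theta(\varphi)$ are simple and lie on binomial divisors, and
\begin{equation}\label{eq:res}
\Res_Z\Theta(\varphi)=\Theta(\partial_Z\varphi).
\end{equation}
For rational polyhedra $P_j$ and integers $a_j$, we have $\sum a_jK_{P_j}=0$ if and only if $\sum a_j\one_{P_j}=0$ almost everywhere.
\end{theorem}
\begin{proof}
We use induction on $d$, the case $d=0$ being clear. The nonzero boundaries of $\one_{\exp(P)}$ are $\one_{\exp(F)}$ on $Z_F$, with $x=1-t_u$, and $\one_{\exp(P/w)}$ on $D_w$ for $w\in\rec(P)$. So Propositions~\ref{prop:formula}, \ref{prop:facet} and~\ref{prop:infinity} give the statements about poles and residues for $\one_{\exp(P)}$. Translation by $\eps$ gives them for $\one_{\eps\exp(P)}$.

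If a combination of these indicator functions vanishes almost everywhere, then so do its boundaries. By induction, the same combination of forms has no residues, so it is zero by Lemma~\ref{lem:toric}(c). Thus $\Theta$ is well defined and satisfies \eqref{eq:res}.

Finally, let $\varphi$ be supported on $T_{>0}$ with $\Theta(\varphi)=0$. By \eqref{eq:res} and induction, $\varphi$ has no jump across any shifted subtorus. So $\varphi$ is a constant $a$ on $T_{>0}$. Since $K_V=1$, we get $a\,\omega_T=0$, and hence $a=0$.
\end{proof}

\subsection{The rigidity property}
The function $K_P$ is \emph{$D$-finite} if its partial derivatives of all orders span a finite-dimensional space over $\C(y)$. Rational and algebraic functions are $D$-finite.

\begin{theorem}\label{thm:rigid}
Let $P$ be a closed convex set with nonempty interior whose lineality space is spanned by lattice vectors. If $K_P$ is $D$-finite, then $P$ is a rational polyhedron.
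\end{theorem}

The condition on the lineality space holds when $P$ contains no line. It cannot be dropped, since a half-plane of irrational slope has $K_P=1$.

\begin{example}\label{ex:triangle}
The set $P=\{e^{z_1}+e^{z_2}\le1\}$ is convex, and the closure of $\exp(P)$ in $\Pbb^2$ is an ordinary triangle. Its canonical form is $\omega_T$ times $\sum\binom{a+b}{a}y_1^ay_2^b$. On the other hand,
\[
K_P=\sum_{a,b\ge0}\frac{(a+b)^{a+b}}{a^ab^b}\,y_1^ay_2^b ,
\]
and by Theorem~\ref{thm:rigid} this series is not $D$-finite.
\end{example}

The proof has three steps. The first controls $P$ at infinity.

\begin{lemma}\label{lem:recession}
Suppose that a nonzero Laurent polynomial $g=\sum_{a\in A}g_ay^a$, with all $g_a\ne0$, vanishes on $\exp(\partial P)$. Then $\rec(P)$ is a rational polyhedral cone. If $P$ is a polyhedron, it is a rational polyhedron.
\end{lemma}
\begin{proof}
Let $C$ be a relatively open face of the arrangement of hyperplanes $(a-a')^\perp$, for distinct $a,a'\in A$. The set $A_C$ of those $a\in A$ that maximize $a(w)$ is the same for all $w\in C$. Choose $z_0\in\Int(P)$ with $\sum_{a\in A_C}g_ae^{a(z_0)}\ne0$.

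Let $S\subset C$ be a compact segment. As $s\to\infty$, the terms indexed by $A_C$ dominate $g(\exp(z_0+sw))$, uniformly for $w\in S$. So for large $s_0$ the connected set $\{z_0+sw\mid w\in S,\ s\ge s_0\}$ misses $\partial P$. It lies entirely inside or entirely outside $P$, and accordingly $S$ lies inside or outside $\rec(P)$. Hence $\rec(P)$ is a union of faces $C$. Being closed and convex, it is a rational polyhedral cone.

If a facet of a polyhedron $P$ had no rational normal, the elements of $A$ would have distinct restrictions to its direction space. The functions $e^{a(z)}$ would then be linearly independent on the facet, contrary to the vanishing of $g$.
\end{proof}

For the next two lemmas, assume that $d\ge1$, that $P$ contains no line, and that $K_P$ is $D$-finite. Write $h=h_P$. The open cone $\Gamma=\Int(\rec(P)^*)$ is nonempty, and $h$ is finite and continuous on it. Moreover
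\begin{equation}\label{eq:separate}
P=\{z\mid v(z)+h(v)\ge0\text{ for all }v\in\Gamma\cap L^\vee\}.
\end{equation}
Indeed, if $z\notin P$ then $v(z)+h(v)<0$ for some $v\in\rec(P)^*$. By subadditivity this persists when we add a small vector of $\Gamma$ to $v$. By continuity and homogeneity we may then take $v$ integral.

Choose a basis of $L$ and put $\theta_i=-\partial/\partial z_i$, so that $\theta_iy^{-v}=v_iy^{-v}$. Let $\mathbf e$ be a column vector of derivatives $\theta^\alpha K_P$, with first entry $K_P$, whose entries form a $\C(y)$-basis of the span of all derivatives. There are a Laurent polynomial $g\neq0$ and matrices $M_i$ of Laurent polynomials with
\begin{equation}\label{eq:system}
\theta_i\mathbf e=g^{-1}M_i\,\mathbf e\qquad(1\le i\le d).
\end{equation}

\begin{lemma}\label{lem:semialg}
The polynomial $g$ vanishes on $\exp(\partial P)$, and $\exp(P)$ is semialgebraic.
\end{lemma}
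\begin{proof}
Take $z_0\in\Int(P)$ and $z_1\in\partial P$. On the line $z_0+s(z_1-z_0)$, the series $K_P$ has the form $\sum_v c_ve^{\lambda_vs}$ with $c_v\ge0$ and $\lambda_v\in\R$. It converges for $0\le s<1$. For $s>1$ its terms are unbounded, by \eqref{eq:separate}.

The terms with $\lambda_v\le0$ have a sum that is holomorphic for $\operatorname{Re}s>0$. The others form the Laplace transform of a positive measure. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wid}, such a transform is singular at the real point of its abscissa of convergence, which here is $s=1$.

If $g(\exp(z_1))\ne0$, then \eqref{eq:system} restricts to a linear differential equation with analytic coefficients near $s=1$. This would continue $K_P$ analytically through $s=1$. So $g(\exp(z_1))=0$.

It follows that $\exp(\Int(P))\setminus\{g=0\}$ is a union of connected components of $T_{>0}\setminus\{g=0\}$. It is therefore semialgebraic, and so is its closure $\exp(P)$ in $T_{>0}$.
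\end{proof}

The last step rules out curvature. We show that $e^{-h}$ continues to a meromorphic function on all of $\C^d$, which is possible only if $h$ is linear.

\begin{lemma}\label{lem:linear}
If $h$ is real analytic near a nonzero point $m\in\Gamma\cap L^\vee$, then it is linear near $m$.
\end{lemma}
\begin{proof}
We first find a recurrence in the direction $m$. By \eqref{eq:system}, each function $y^{jm}\theta^\alpha K_P$ with $0\le j\le n$ and $|\alpha|\le n$ equals $g^{-n}\mathbf p\cdot\mathbf e$, where $\mathbf p$ is a vector of Laurent polynomials with exponents of size $O(n)$. So these $(n+1)\binom{n+d}{d}$ functions lie in a complex vector space of dimension $O(n^d)$. For large $n$ there is a relation
\[
\sum_{j=0}^{n}y^{jm}p_j(\theta)K_P=0
\]
with polynomials $p_j$ not all zero. Dividing by a power of $y^m$, we may assume that $p_0\ne0$. Put $q_j(v)=p_j(v+jm)$. The coefficient of $y^{-v}$ in the relation gives
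\begin{equation}\label{eq:recurrence}
\sum_{j}q_j(v)\,e^{-h(v+jm)}=0\qquad(v\in L^\vee).
\end{equation}

Next we extend \eqref{eq:recurrence} off the lattice. Continue $h$ holomorphically to a small open ball $B\subset L^\vee\otimes\C=\C^d$ about $m$. It satisfies Euler's equation $\sum v_i\partial_ih=h$ there. So it extends by homogeneity to a holomorphic function on the open convex cone $W=\R_{>0}B$, agreeing with $h$ at the real points of $W$. Note that $W+m\subset W$. Define a holomorphic function on $W$ by
\[
\Phi(v)=\sum_jq_j(v)\,e^{h(v)-h(v+jm)}.
\]
For a fixed $v\in W\cap L^\vee$ and for $s>0$, we have
\[
\Phi(v/s)=\sum_jq_j(v/s)\exp\Big(\frac{h(v)-h(v+sjm)}{s}\Big).
\]
The exponents on the right are holomorphic at $s=0$, so the right side is meromorphic there. By \eqref{eq:recurrence} it vanishes at $s=1,\frac12,\frac13,\dots$, hence identically. Thus $\Phi$ vanishes on every rational ray of $W$. By density it vanishes on $W\cap\R^d$, and so on all of $W$.

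Consequently $f=e^{-h}$ satisfies
\[
f(v)=-q_0(v)^{-1}\sum_{j\ge1}q_j(v)f(v+jm)\qquad(v\in W).
\]
This formula continues $f$ meromorphically to $W-m$, then to $W-2m$, and so on. These convex sets increase and exhaust $\C^d$. So $f$ is meromorphic on $\C^d$.

The meromorphic function $\eta=-f^{-1}\sum v_i\partial_if$ equals $h$ on $W$, by Euler's equation. Therefore $d\eta=-df/f$ on $\C^d$. The right side has at most simple poles, while $d\eta$ has a pole of order at least two along any polar divisor of $\eta$. So $\eta$ is entire. An entire solution of Euler's equation is linear, as its Taylor series shows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
In suitable monomial coordinates, $K_P$ is the dual lattice function of the quotient of $P$ by its lineality space, and does not involve the remaining variables. That function is again $D$-finite: clear denominators in a linear relation among its derivatives and compare coefficients in the remaining variables. So we may assume that $P$ contains no line and that $d\ge1$.

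By Lemma~\ref{lem:semialg}, the set $P$ is definable in the real exponential field, and so is $h|_\Gamma$. The analytic cell decomposition theorem \cite[Section 8]{vdDM} says that the domain of such a function has a finite partition into analytic cells on each of which the function is analytic. Let $U_1,\dots,U_r$ be the open cells. They are connected, and their union is dense in $\Gamma$.

By homogeneity $h$ is analytic on the connected open cone $\R_{>0}U_k$, which contains a nonzero lattice point. Lemma~\ref{lem:linear} then gives $p_k\in V$ with $h(v)=-v(p_k)$ on $U_k$. By convexity $h(v)\ge-v(p_k)$ on all of $\Gamma$. By continuity $h(v)=-\min_kv(p_k)$ on $\Gamma$. Now \eqref{eq:separate} shows that
\[
P=\conv(p_1,\dots,p_r)+\rec(P).
\]
By Lemmas~\ref{lem:recession} and~\ref{lem:semialg}, this is a polyhedron, and it is rational.
\end{proof}

\section{Strong toric polytopes}\label{sec:toric}

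\subsection{Exponential polyhedra}
We recall \cite[Definition 5.9 and Remark 5.10]{GLX}. Invariant divisors are counted among the toric subvarieties, as they must be if $X_{\ge0}$ is to be included.

\begin{definition}
A positive geometry $(X,E)$ in a normal projective toric variety is a \emph{toric polytope} if $E$ is homeomorphic to a closed ball, $\Omega_E$ has constant sign on $E^\circ$, and all boundary components are toric polytopes. It is \emph{strong} if its boundary divisors are binomial and its boundary components, with their inherited toric structures, are strong.
\end{definition}

Let $E_P$ be the closure of $\exp(P)$ in $X(\R)$, oriented by $\omega_T$.

\begin{theorem}\label{thm:main}
Let $P$ be any rational polyhedron and $X$ any normal projective toric variety with torus $T$. Then $(X,E_P)$ is a strong toric polytope with canonical form $\Theta_P$. Its boundary components are
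\begin{enumerate}
\item $(\widetilde Z_F,E_F)$, for the facets $F$ of $P$, and
\item $(D_w,E_{P/w})$, for the invariant divisors $D_w$ with $w\in\rec(P)$.
\end{enumerate}
\end{theorem}

\begin{example}
For the strip $P=\{0\le z_1-z_2\le1\}$ we have
\[
K_P=\frac{1-e^{-1}}{(1-y_2/y_1)(1-e^{-1}y_1/y_2)}.
\]
In $\Pbb^2$, the set $E_P$ is a triangle whose third side lies on the line at infinity $D_{(1,1)}$. In $\Pbb^1\times\Pbb^1$, no $D_w$ has $w\in\rec(P)$. Both ends of the strip are then pinched, and $E_P$ is a bigon with vertices $(0,0)$ and $(\infty,\infty)$.
\end{example}

To control such pinching in all dimensions, we use two published results.

\begin{theorem}[{\cite{BGV13}, as stated in \cite[Section 2]{BGV12}}]\label{thm:BGV}
Let $G\subset\R^n$ be the graph of a bounded continuous semialgebraic map on a nonempty bounded open subset of $\R^k$. Suppose that a coordinate projection is injective on $G$ exactly when the image of $G$ has dimension $k$. Suppose also that $G$ meets every translate of every coordinate subspace in a connected or empty set. Then $(\overline G,G)$ is semialgebraically homeomorphic to $([0,1]^k,(0,1)^k)$.
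\end{theorem}

\begin{theorem}[\cite{SY}]\label{thm:SY}
Two finite simplicial complexes that are semialgebraically homeomorphic are PL homeomorphic.
\end{theorem}

\begin{proposition}\label{prop:ball}
For a rational polyhedron $P$, the set $E_P$ is semialgebraically homeomorphic to a closed $d$-ball.
\end{proposition}
\begin{proof}
Embed $X$ in $\Pbb^{n-1}$ by monomials $y^{m_1},\dots,y^{m_n}$. Repeating a monomial if necessary, we may take $n>d+1$. Identify $E_P$ with its lift $\widehat E$ to $\{p\in\R^n_{\ge0}\mid\max_jp_j=1\}$, and put
\[
G=\big\{(e^{m_j(z)+s})_{j=1}^n\ \big|\ z\in\Int(P),\ s\in\R,\ m_j(z)+s<0\text{ for all }j\big\}.
\]
This is a semialgebraic subset of $(0,1)^n$. Its closure is the cone $[0,1]\cdot\widehat E$ with apex $0$.

The linear map $(z,s)\mapsto(m_j(z)+s)_j$ is injective. So $\log G$ is an open convex subset of a linear subspace $H\subset\R^n$ of dimension $d+1$. Choosing $d+1$ coordinates that are independent on $H$ exhibits $G$ as the graph of a bounded continuous map on a bounded open set. A coordinate projection is injective on $G$ exactly when it is injective on $H$, and this happens exactly when the image of $G$ has dimension $d+1$. Fixing the values of some coordinates cuts out a convex subset of $\log G$. Theorem~\ref{thm:BGV} now shows that $\overline G$ is a semialgebraic $(d+1)$-ball with interior $G$. The apex is not in $G$, so it is a boundary point of this ball.

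Choose a semialgebraic triangulation $|\Delta|\to\widehat E$. It extends radially to a semialgebraic homeomorphism from the simplicial cone over $\Delta$ to $\overline G$. By Theorem~\ref{thm:SY}, this cone is a PL $(d+1)$-ball. The complex $\Delta$ is the link of a boundary vertex in it, so $\Delta$ is a PL $d$-ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $d$, the case $d=0$ being clear. The set $E_P$ is semialgebraic and $E_P\cap T(\R)=\exp(P)$. By Lemma~\ref{lem:toric}(b), its interior is $\exp(\Int(P))$, which is dense in $E_P$. So $\partial E_P$ lies in the union of the $Z_F$ and the $D_w$. Lemma~\ref{lem:toric}(a), applied to their normalizations, shows that each boundary component is determined by the part of $\partial E_P$ in the dense torus of its divisor.

For $Z_F$ this part is $\exp(F)$, which gives the components in (1).

For $D_w$, suppose that $z_k\in P$ and that $\exp(z_k)$ tends to a point of the dense orbit. In the chart $(x,x')$, this means that $v_1(z_k)\to\infty$ and that $z_k$ converges modulo $\R w$. Then $z_k/v_1(z_k)\to w$, so $w\in\rec(P)$. The limit point lies in $\exp(P/w)$ because $P/w$ is closed. Conversely, if $w\in\rec(P)$, the paths $\exp(z+sw)$ with $z\in P$ converge to all the points of $\exp(P/w)$. This gives the components in (2). It also shows that no other $D_w$ is a boundary divisor.

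In both cases $E_P$ lies on the side $x\ge0$, so the boundary orientation is given by $\omega_Z$. By induction, the boundary components are strong toric polytopes with canonical forms $K_F\,\omega_{Z_F}$ and $K_{P/w}\,\omega_{D_w}$. By Propositions~\ref{prop:formula}, \ref{prop:facet} and~\ref{prop:infinity}, the form $\Theta_P$ has simple poles with these residues and no other poles. It is the only such form by Lemma~\ref{lem:toric}(c), and it is positive on the interior by \eqref{eq:positive}. Finally, $E_P$ is a ball by Proposition~\ref{prop:ball}.
\end{proof}

\subsection{The converse statements}

\begin{theorem}\label{thm:converse}
Let $(X,E)$ be a toric polytope with $E\subset X_{\ge0}$ whose boundary divisors are binomial. Then, up to orientation, $E=E_P$ for a unique rational polyhedron $P$.
\end{theorem}

The argument follows the idea of \cite[Remark 5.14]{GLX}, which concerns unions of ordinary polytopes.

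\begin{lemma}\label{lem:chambers}
Suppose that the boundary divisors of $E\subset X(\R)$ are binomial. Each component $A$ of their complement in $T(\R)$ has the form $\eps\exp(\Int(P))$ for a rational polyhedron $P$. Either $A\subset E^\circ$ or $A\cap E=\varnothing$.
\end{lemma}
\begin{proof}
In logarithmic coordinates on an orthant, the divisors form an arrangement of hyperplanes with rational normals. This gives the first claim. The set $A\cap\partial E$ is semialgebraic of codimension at least two, so its complement in $A$ is connected and dense. That complement lies in $E^\circ$ or misses $E$. The second claim follows, since $A$ is open and $E$ is the closure of $E^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Identify $X_{\ge0}$ with a polytope in $\R^d$. By Lemma~\ref{lem:toric}(b) and invariance of domain, $E^\circ$ is the interior of the ball $E$ and lies in $T_{>0}$. In particular it is connected.

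The form $\Omega_E$ has a simple pole with nonzero residue on each boundary divisor $Z$. If $Z$ met $E^\circ$, it would do so in a nonempty open piece of a smooth real hypersurface, and $\Omega_E$ would change sign across a general point of this piece. So $E^\circ$ misses all boundary divisors. By Lemma~\ref{lem:chambers} it is a single chamber $\exp(\Int(P))$. Thus $E=E_P$, and $P=\log(E\cap T_{>0})$ is determined by $E$.
\end{proof}

\begin{cor}\label{cor:range}
For a closed convex set $P\subset V$ with nonempty interior, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is a rational polyhedron.
\item[(b)] $(X,E_P)$ is a strong toric polytope.
\item[(c)] $(X,E_P)$ is a positive geometry with canonical form $K_P\,\omega_T$.
\item[(d)] $K_P$ is $D$-finite, and the lineality space of $P$ is spanned by lattice vectors.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:main} shows that (a) implies (b) and (c). Theorems~\ref{thm:converse} and~\ref{thm:rigid} show that each of (b) and (d) implies (a). Assume (c). Then $K_P$ is rational, hence $D$-finite. The set $\exp(\partial P)$ is semialgebraic with empty interior, so a nonzero polynomial vanishes on it. By Lemma~\ref{lem:recession} the lineality space is rational, and (d) holds.
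\end{proof}

\subsection{Several orthants}
For an oriented set $E\subset X(\R)$ with binomial boundary divisors, define $\varphi_E$ on $T(\R)$ as follows. On $E^\circ$ it is $+1$ or $-1$ according as the orientation of $E$ agrees with $\omega_T$ or not, and elsewhere it is $0$. By Lemma~\ref{lem:chambers} it is a polyhedral function,
\[
\varphi_E=\sum_j\sigma_j\one_{\eps_j\exp(P_j)},\qquad\sigma_j=\pm1,
\]
where the sum is over the chambers contained in $E$.

\begin{theorem}\label{thm:orthants}
Suppose that $E$ has at least one boundary divisor, that all of them are binomial, and that all boundary components are strong toric polytopes. Then $(X,E)$ is a positive geometry with
\[
\Omega_E=\Theta(\varphi_E)=\sum_j\sigma_jK_{P_j}(\eps_jy)\,\omega_T .
\]
In particular, this formula gives the canonical form of every strong toric polytope.
\end{theorem}
\begin{proof}
The formula holds for a point, and we use induction on $d$. Let $Z$ be a binomial divisor. At a general real point of $Z$, the set $E$ occupies neither side, both sides, or exactly one side. In the first two cases the point is not in $\partial E$, and $\partial_Z\varphi_E=0$ there. In the third case the point lies in $E_Z$, and $\partial_Z\varphi_E$ is the sign comparing the boundary orientation with $\omega_Z$.

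Thus $\partial_Z\varphi_E=\varphi_{E_Z}$ if $Z$ is a boundary divisor, and $\partial_Z\varphi_E=0$ otherwise. By Theorem~\ref{thm:valuation} and induction, $\Theta(\varphi_E)$ has the required poles and residues. It is nonzero because it has a nonzero residue, and it is unique by Lemma~\ref{lem:toric}(c).
\end{proof}

Inside $X_{\ge0}$, every chamber cut out by binomial divisors gives a toric polytope. One might expect the same of any chamber in $X(\R)$ all of whose faces are balls. This already fails in the plane.

\begin{example}\label{ex:sign}
Let $X=\Pbb^1\times\Pbb^1$ and $\lambda\ge2$. Orient
\[
E=\{(y_1,y_2)\in\R^2\mid y_1\ge-\lambda,\ \ \lambda^{-3}\le y_2\le\lambda^3,\ \ y_1^3y_2\le1,\ \ y_1^3y_2^2\le1\}
\]
by $dy_1\wedge dy_2$. This is a disk bounded by five arcs on five binomial curves, none of which meets its interior. Each boundary component is an interval in $\Pbb^1$, so Theorem~\ref{thm:orthants} applies.

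The part of $E$ with $y_1\le0$ is a rectangle. The vertices with $y_1>0$ are $(\lambda,\lambda^{-3})$, $(1,1)$ and $(\lambda^{-2},\lambda^3)$. Hence
\[
\Omega_E=(K_+-K_-)\,\frac{dy_1\wedge dy_2}{y_1y_2},
\]
where
\[
K_+=\sum_{k\ge0,\ l\in\Z}\lambda^{-\max(k-3l,\,0,\,3l-2k)}\,y_1^ky_2^l,\qquad
K_-=\sum_{k\ge0,\ l\in\Z}\lambda^{-k-3|l|}\,(-y_1)^ky_2^l .
\]
Both series converge absolutely when $y_2=1$ and $|y_1|<1$. As $\lambda\to\infty$, dominated convergence gives
\[
K_+-K_-\longrightarrow\sum_{k\le3l\le2k}y_1^k-1=\frac{1+y_1^2+y_1^4}{(1-y_1^3)^2}-1 .
\]
The limit is positive at $y_1=\frac14$. At $y_1=-\frac14$ it equals $\frac{143}{4225}$, which is also positive. Because of the factor $1/y_1$, for large $\lambda$ the form $\Omega_E$ has opposite signs at the interior points $(\pm\frac14,1)$. So $E$ is a positive geometry but not a toric polytope.
\end{example}

Canonical forms that vanish inside regions bounded by conics were found earlier by Br\"user \cite{Bru}, in his counterexample to a conjecture of Wachspress.

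\end{document}
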